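\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{egs}[thm]{Examples}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\V}{\mathscr{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\lS}{\mathbb{S}}
\newcommand{\lZ}{\mathbb{Z}}
\newcommand{\lQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
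\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Self}{\mathscr{S}\!\mathit{elf}}
\newcommand{\sMod}{\mathscr{M}\!\mathit{od}}
\newcommand{\Loc}{\mathscr{L}\!\mathit{oc}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Enrichment versus indexing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the presentable categories enriched over an indexed cosmos $\V$ are equivalent, by taking global objects, to presentable enriched categories in the classical sense. When the fibers of $\V$ are ordinary categories, this holds exactly when each diagonal is a strong quotient of a sum of external products. Over an $\infty$-topos, it holds exactly when every object is covered by weakly constant maps; these are also the bases over which pullbacks of $\infty$-toposes are relative tensor products. We give exact criteria for pointed and additive categories as well. Finally, we classify the spaces over which it holds for parametrized spectra, and for local systems over any field. For parametrized spectra and a space with finitely generated higher homotopy groups, the condition is asphericity.
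\end{abstract}

\tableofcontents

\section{Introduction}

There are two familiar ways to do category theory relative to a topos $\bB$.
\begin{itemize}
\item One can \emph{enrich}, keeping an ordinary collection of objects but taking the homs to be objects of $\bB$.
\item One can \emph{index}, specifying for every $X\in\bB$ a category $\sC^X$ of $X$-indexed families of objects.
\end{itemize}
Shulman's theory of enriched indexed categories~\cite{Shulman} combines the two. It begins with a monoidal category $\V$ indexed over a base $\bS$, and each of its categories $\sC$ has a fiber $\sC^1$ over the terminal object, enriched in the classical sense over $\V^1$. One would like to know when the rest of $\sC$ carries any further information. Let us call $\V$ \emph{affine} if, for presentable categories and cocontinuous functors, the passage from $\sC$ to $\sC^1$ is an equivalence. This question turns up in several places.
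\begin{enumerate}
\item A pullback of toposes over $\bB$ is a tensor product of $\bB$-indexed categories~\cite{Pitts,MW}. It is much more convenient to compute with the relative tensor product of the underlying $\bB$-modules, if the two agree.
\item In algebraic geometry, a stack is \emph{1-affine} if sheaves of categories on it are the same as module categories over its quasicoherent sheaves~\cite{Gaitsgory}. The same can be asked of sheaves of modules on any ringed topos.
\item The spectra parametrized over a space $X$~\cite{MS} act on the sections of any bundle of stable $\infty$-categories over $X$. One may hope to recover the bundle from this action.
\item Something can be lost even for posets. If a nontrivial group $G$ acts on its power set by translation, then the inclusion of $\{\emptyset,G\}$ preserves joins and is bijective on fixed points. Thus the self-indexing of $G$-sets is not affine.
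\end{enumerate}

We give necessary and sufficient conditions for affineness, first for every indexed cosmos whose fibers are ordinary presentable categories, and then for the principal homotopical examples. Write $\delta_X=\Delta_!\I$ for the hom-object of the discrete $\V$-category on $X$.
\begin{enumerate}
\item[(A)] If the fibers of $\V$ are ordinary categories, then $\V$ is affine if and only if each $\delta_X$ is a strong quotient of a coproduct of external products $a\boxtimes b$ (Theorem~\ref{thm:ordinary}).
\item[(B)] The self-indexing of a topos or $\infty$-topos $\bB$ is affine if and only if every object is covered by maps $f:Z\to X$ with $f\pr_1\simeq f\pr_2$ on $Z\times Z$ (Theorem~\ref{thm:topos}). For an ordinary topos this says that $\bB$ is localic. For an $\infty$-topos it holds if and only if $\bY\otimes_\bB\bZ\simeq\bY\times_\bB\bZ$ for all $\infty$-toposes $\bY,\bZ$ over $\bB$.
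\item[(C)] For pointed objects, and for abelian groups in an ordinary topos, the criterion is the same, except that the equation need only hold on a complemented subobject containing the diagonal (Theorem~\ref{thm:pointed}). This includes the \'etale topos of every scheme, and $G$-sets.
\item[(D)] Parametrized spectra over a connected space $X$ are affine if and only if $\bigoplus_{i\ge2}\pi_iX$ is a finite-dimensional rational vector space concentrated in odd degrees (Theorem~\ref{thm:sphere}). With coefficients in a field $k$ of characteristic $p\ge0$, the condition is that $H_*(\Omega^2X;k)$ be finite-dimensional and $\pi_2X$ a $p$-group, trivial if $p=0$ (Theorem~\ref{thm:field}).
\end{enumerate}
For instance, $K(\lZ,3)$ is affine over every field but not over the sphere. The obstruction comes from the Segal conjecture.

\subsection{Some remarks about Morita theory.}

It is a formal matter that $\V$ is affine just when the K\"unneth functors
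\[ \V^X\otimes_{\V^1}\V^X\longrightarrow\V^{X\times X} \]
are equivalences. This is hard to check directly, since a relative tensor product is given by generators and relations, and its morphisms are not readily accessible. What one can check is whether the external products generate the target.

Our guide is the classical lemma that a surjective pairing in a Morita context is automatically bijective~\cite{BassK}. Objects of $\V^{X\times X}$ act on $\sC^X$ as integral kernels, with $\delta_X$ acting as the identity, and an external product acts by a functor that factors through $\sC^1$. We show that any map from an external product to $\delta_X$ provides a partial inverse to the unit of the comparison adjunction. Sufficiently many such maps force the unit to be invertible, and no compatibility among the partial inverses is needed. This proves (A)--(C) without any hypercompleteness assumption. The stable result (D) requires different arguments.

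\subsection{Historical remarks.}

Joyal and Tierney~\cite{JT} identified suplattices in a localic topos with modules over its frame. The closest precedent for (B) is due to Martini and Wolf~\cite{MW}. They embed the presentable modules over an $\infty$-topos fully faithfully in its presentable internal categories, and prove that the embedding is an equivalence when the $\infty$-topos is generated under colimits by subterminal objects. We will see that their condition is necessary for $\infty$-toposes generated by truncated objects, but not in general.

The word ``affine'' is borrowed from Gaitsgory~\cite{Gaitsgory}. His results concern quasicoherent sheaves, which generally lack indexed coproducts and are not covered here. The connection between K\"unneth formulas, kernels and the diagonal is familiar from that setting; see also~\cite{BFN}.

The closest precedent for (D) is the work of Pascaleff, Pavia and Sibilla~\cite{PPS}. They reduce 1-affineness of a space to a monadicity condition on its loop space, prove it for aspherical spaces, and exhibit $\pi_2$ as an obstruction. Our Lemma~\ref{lem:monadic} is a version of their reduction. What we add is the explicit classification, over every field and over the sphere, with no finiteness or truncation hypothesis.

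\subsection{Outline of the paper.}

In \S\ref{sec:pres} we define presentable $\V$-categories and affineness. In \S\ref{sec:kernels} we carry out the Morita argument and prove (A). We apply it to toposes in \S\ref{sec:toposes}, and to pointed and additive categories in \S\ref{sec:pointed}. Finally, \S\ref{sec:spectra} treats parametrized spectra.

\section{Presentable $\V$-categories}
\label{sec:pres}

From now on ``category'' means $\infty$-category, and ordinary categories are called 1-categories. A \emph{topos} may be either a Grothendieck 1-topos or an $\infty$-topos. A \emph{cover} in a topos is a small family of maps that is jointly an effective epimorphism.

We write $\PrL$ for the symmetric monoidal category of presentable categories and cocontinuous functors~\cite[\S4.8]{HA}. A module over a commutative algebra $\bA$ in $\PrL$ is a presentable $\bA$-enriched category, with hom-objects determined by $\Map(a,\hom(c,d))\simeq\Map(a\otimes c,d)$. If $\bA$ is a 1-category, then so are all its modules.

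To \emph{generate} will always mean to generate under colimits. Recall that the images of a small family of functors in $\PrL$ generate their common codomain if their right adjoints are jointly conservative. In particular, a relative tensor product is generated by the pure tensors.

Let $\bS$ be a category with finite limits. We write $\pi:X\to1$ for a terminal map, $\Delta:X\to X\times X$ for a diagonal, and $\pr_i$ for the projection onto the $i$th factor of a product.

\begin{defn}
An \textbf{$\bS$-indexed cosmos} is a functor $\V:\bS^{\mathrm{op}}\to\mathrm{CAlg}(\PrL)$ such that each $f^*:\V^Y\to\V^X$ has a left adjoint $f_!$, the Beck--Chevalley condition holds for all pullback squares, and the canonical maps $f_!(f^*a\otimes b)\to a\otimes f_!b$ are invertible.
\end{defn}

This is the notion of~\cite[\S2]{Shulman}, with the fibers required to be presentable and allowed to be $\infty$-categories. We write $\I$ for the unit of any fiber, and $a\boxtimes b=\pr_1^*a\otimes\pr_2^*b$ for the external product. The axioms imply
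\begin{equation}\label{eq:box}
g_!\I\boxtimes h_!\I\simeq(g\times h)_!\I .
\end{equation}
When $\bS$ is a topos, we call $\V$ a \textbf{stack} if it takes coproducts to products, and augmented \v{C}ech nerves of effective epimorphisms to limit diagrams.

\begin{egs}\label{eg:cosmoi}
Over a topos $\bB$ we have the self-indexing $\Self(\bB)$, with fibers $\bB/X$. We also have $\Self_*(\bB)$, whose fibers consist of the pointed objects of $\bB/X$ under smash product. If $\bB$ is a 1-topos and $\Lambda$ an ordinary commutative ring, the $\Lambda$-modules in the slices $\bB/X$ form an indexed cosmos $\sMod_\Lambda(\bB)$.

For a space $X$ and $\bA\in\mathrm{CAlg}(\PrL)$, let $\Loc_X(\bA)$ be the cosmos indexed over the $\infty$-topos of spaces over $X$ whose fiber at $Y\to X$ is $\Fun(Y,\bA)$. For $\bA=\Sp$ it consists of parametrized spectra. All of these examples are stacks.
\end{egs}

\begin{defn}\label{def:vcat}
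A \textbf{presentable $\V$-category} is a $\V$-module $\sC$ in $\Fun(\bS^{\mathrm{op}},\PrL)$ whose restriction functors have left adjoints satisfying the Beck--Chevalley condition, and for which the canonical maps
\begin{align}
f_!(f^*a\otimes c)&\longrightarrow a\otimes f_!c \label{eq:proj1}\\
f_!(b\otimes f^*d)&\longrightarrow f_!b\otimes d \label{eq:proj2}
\end{align}
are invertible. A \textbf{cocontinuous $\V$-functor} is a map of modules that commutes with the functors $f_!$, in the sense that the mates of its naturality squares are invertible.
\end{defn}

We will drop the adjectives ``presentable'' and ``cocontinuous''.

\begin{rmk}
For 1-categories these are the cocomplete indexed $\V$-categories of~\cite[\S\S4,~9]{Shulman} with presentable fibers. Passing to right adjoints, \eqref{eq:proj2} says that restriction preserves hom-objects, while \eqref{eq:proj1} says that the adjunction $f_!\dashv f^*$ is enriched.
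\end{rmk}

\begin{eg}
For $X\in\bS$ there is a $\V$-category $\V^{X\times-}$ with fibers $\V^{X\times Y}$, on which $\V^Y$ acts through $\pr_2^*$. It is the category of presheaves on the discrete $\V$-category on $X$.
\end{eg}

\begin{eg}
Any $\V^1$-module $\bM$ induces a $\V$-category with fibers $\V^X\otimes_{\V^1}\bM$. Indeed, the adjunctions $f_!\dashv f^*$ of $\V$ are $\V^1$-linear, so they may be tensored with $\bM$, and the conditions of Definition~\ref{def:vcat} can be checked on pure tensors.
\end{eg}

On arbitrary $\V$-modules, this induction is left adjoint to $\sC\mapsto\sC^1$, since $1$ is terminal. The unit is invertible, and the counit has components
\[ \theta:\V^X\otimes_{\V^1}\sC^1\longrightarrow\sC^X,\qquad a\otimes c\mapsto a\otimes\pi^*c. \]
When $\sC$ is a $\V$-category, $\theta$ is a $\V$-functor by \eqref{eq:proj2}. So is the functor induced by any map of $\V^1$-modules. Thus the adjunction restricts to $\V$-categories and $\V$-functors.

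\begin{defn}
$\V$ is \textbf{affine} if $\sC\mapsto\sC^1$ is an equivalence from $\V$-categories to $\V^1$-modules.
\end{defn}

Since the unit is invertible, this is equivalent to invertibility of every $\theta$. It is also equivalent to the following assertion: \emph{if $F$ is a $\V$-functor and $F^1$ is an equivalence, then so is every $F^X$.} That assertion can be tested locally.

\begin{lem}\label{lem:cover}
Let $\V$ be a stack over a topos, and $(q_i:Z_i\to X)$ a cover.
\begin{enumerate}
\item For any $\V$-category $\sC$, the functors $q_i^*$ are jointly conservative on $\sC^X$.
\item If $F:\sC\to\sD$ is a $\V$-functor and each $F^{Z_i}$ is an equivalence, then so is $F^X$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q:\coprod Z_i\to X$ be the induced map, and let $r_n$ be the map to $X$ from the $n$th term of its \v{C}ech nerve. As $\V$ is a stack, $\Map(\I,a)\simeq\lim_n\Map(\I,r_n^*a)$ for $a\in\V^X$; that is, $\I\simeq\colim_n r_{n!}\I$. So every $c\in\sC^X$ is naturally the colimit of the objects $r_{n!}\I\otimes c\simeq r_{n!}r_n^*c$. Each $r_n$ factors through $q$, and hence $q^*$ is conservative. The same argument for the coproduct inclusions completes the proof of (i).

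By (i), the objects $q_{i!}c$ generate $\sC^X$, and similarly for $\sD^X$. In the situation of (ii), $F$ is an equivalence on the spaces $\Map(q_{i!}c,c')\simeq\Map(c,q_i^*c')$, so $F^X$ is fully faithful. Its image is then closed under colimits, and it contains the generators of $\sD^X$.
\end{proof}

\section{Kernels and the diagonal}
\label{sec:kernels}

Let $\V$ be any $\bS$-indexed cosmos and $\sC$ a $\V$-category. For $k\in\V^{X\times X}$ and $c\in\sC^X$, define
\[ k*c=\pr_{1!}(k\otimes\pr_2^*c)\in\sC^X. \]
This is cocontinuous in each variable. From \eqref{eq:proj2}, and from \eqref{eq:proj1} together with the Beck--Chevalley condition, we obtain respectively
\begin{equation}\label{eq:kernels}
(\Delta_!a)*c\simeq a\otimes c
\qquad\text{and}\qquad
(a\boxtimes b)*c\simeq a\otimes\pi^*\pi_!(b\otimes c).
\end{equation}
In particular, $\delta_X=\Delta_!\I$ acts as the identity.

A $\V$-functor respects the Beck--Chevalley and projection maps, since these are mates of structure that it preserves. Therefore it commutes with $k*-$, naturally in $k$ and compatibly with \eqref{eq:kernels}.

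We begin with the formal criterion mentioned in the introduction.

\begin{prop}\label{prop:kunneth}
$\V$ is affine if and only if, for every $X$, the external product
$\kappa:\V^X\otimes_{\V^1}\V^X\to\V^{X\times X}$
is an equivalence.
\end{prop}
\begin{proof}
Up to symmetry, $\kappa$ is a component of $\theta$ for $\V^{X\times-}$. This proves ``only if''.

Conversely, choose $u$ with $\kappa(u)\simeq\delta_X$. For $c\in\sC^X$ we have a $\V^1$-linear functor $\phi_c=\pi_!(-\otimes c):\V^X\to\sC^1$. Define
\[ \sigma:\sC^X\to\V^X\otimes_{\V^1}\sC^1,\qquad \sigma(c)=(1\otimes\phi_c)(u). \]
The functors $\theta\circ(1\otimes\phi_c)$ and $\kappa(-)*c$ are both linear for the first factor $\V^X$. On the second factor they restrict to the $\V^1$-linear functors $\pi^*\pi_!(-\otimes c)$ and $\pr_{1!}\pr_2^*(-\otimes c)$, which agree naturally in $c$ by Beck--Chevalley. Evaluating at $u$ gives $\theta\sigma\simeq1$.

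Both $\sigma$ and $\theta$ commute with $\V$-functors. Thus $F^X$ is, up to homotopy, a retract of $1\otimes F^1$, and so it is an equivalence whenever $F^1$ is.
\end{proof}

\begin{rmk}\label{rmk:sheaves}
Over an $\infty$-topos one often considers only those $\V$ and $\sC$ that take all colimits in the base to limits. If $\V$ has this property, then so does $\V^{X\times-}$. By Proposition~\ref{prop:kunneth}, asking for $\theta$ to be invertible only for such $\sC$ therefore gives the same notion of affineness.
\end{rmk}

\begin{lem}\label{lem:necessary}
Suppose $\V$ is affine and $\mathcal G$ generates $\V^X$. Let $m:k\to\delta_X$ be a monomorphism through which every map $a\boxtimes b\to\delta_X$ with $a,b\in\mathcal G$ factors. Then $m$ is invertible.
\end{lem}
\begin{proof}
The objects $e=a\boxtimes b$ generate $\V^{X\times X}$, since $\kappa$ is an equivalence. For each of them, $\Map(e,m)$ is a monomorphism of spaces that is surjective on components, hence an equivalence.
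\end{proof}

Our aim is to prove converses to this lemma. A map $t:k\to\delta_X$ induces a natural transformation $t_c:k*c\to c$ in every $\V$-category.

\begin{defn}
A morphism $\eta:c\to d$ in $\sC^X$ is \textbf{$t$-invertible} if there exists $s:k*d\to c$ with
\[ \eta\circ s\simeq t_d\qquad\text{and}\qquad s\circ(k*\eta)\simeq t_c. \]
A family of maps $t_i:k_i\to\delta_X$ is \textbf{detecting} if, in every $\V$-category, a morphism that is $t_i$-invertible for all $i$ is invertible.
\end{defn}

No compatibility between the two homotopies is required. Note that if $t'$ factors through $t$, then every $t$-invertible morphism is $t'$-invertible.

\begin{thm}\label{thm:morita}
Suppose that every $\delta_X$ admits a detecting family of maps, each of which factors through an external product. Then $\V$ is affine.
\end{thm}
\begin{proof}
Let $F:\sC\to\sD$ be a $\V$-functor such that $F^1$ is an equivalence, and let $U$ be the right adjoint of $F^X$. By the preceding observation, the collection of all maps $t:a\boxtimes b\to\delta_X$ is detecting. Given such a map, write
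\[ \Phi=\pi_!(b\otimes-)\qquad\text{and}\qquad\Psi=a\otimes\pi^*(-), \]
in either $\sC$ or $\sD$. By \eqref{eq:kernels} we may regard $t$ as a transformation $\Psi\Phi\to1$. The functor $F$ commutes with $\Phi$, $\Psi$ and $t$, and we suppress the equivalences expressing this. The essential point is that $\Phi$ takes values in the fiber over $1$.

We first show that $F^X$ is fully faithful. Let $\eta:c\to d=UFc$ be the unit and $\varepsilon:Fd\to Fc$ the counit, so that $\varepsilon\circ F\eta\simeq1$. Since $F^1$ is fully faithful, there is a map $r:\Phi d\to\Phi c$ with $Fr\simeq\Phi\varepsilon$, and it satisfies $r\circ\Phi\eta\simeq1$. Put $s=t_c\circ\Psi r$. Then $s\circ\Psi\Phi\eta\simeq t_c$. Moreover,
\[ Fs\;\simeq\; t_{Fc}\circ\Psi\Phi\varepsilon\;\simeq\;\varepsilon\circ t_{Fd}\;\simeq\;\varepsilon\circ Ft_d. \]
The two ends of this equation are the adjuncts of $\eta\circ s$ and $t_d$. Thus $\eta$ is $t$-invertible. As $t$ was arbitrary, $\eta$ is invertible.

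Now let $e\in\sD^X$, with counit $\varepsilon:FUe\to e$. Since $F^X$ is fully faithful, composition with $\varepsilon$ is an equivalence on maps out of any object in its essential image. Every object of the form $\Psi\Phi e'$ lies in that image, because $F^1$ is essentially surjective. Hence $t_e\simeq\varepsilon\circ s$ for some $s:\Psi\Phi e\to FUe$. From
\[ \varepsilon\circ s\circ\Psi\Phi\varepsilon\;\simeq\; t_e\circ\Psi\Phi\varepsilon\;\simeq\;\varepsilon\circ t_{FUe} \]
we may likewise cancel $\varepsilon$, obtaining $s\circ\Psi\Phi\varepsilon\simeq t_{FUe}$. So $\varepsilon$ is $t$-invertible for every $t$, and hence invertible.
\end{proof}

For 1-categories this settles the question completely.

\begin{thm}\label{thm:ordinary}
An indexed cosmos $\V$ whose fibers are 1-categories is affine if and only if, for every $X$, there is a strong epimorphism
\[ \coprod_i a_i\boxtimes b_i\longrightarrow\delta_X \]
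in $\V^{X\times X}$.
\end{thm}
\begin{proof}
Suppose $\V$ is affine. A presentable 1-category is well-powered and has (strong epi, mono) factorizations. So we may choose a small family of maps from external products to $\delta_X$ realizing all possible images of such maps. By Lemma~\ref{lem:necessary}, the image of their coproduct is all of $\delta_X$.

Conversely, let $t:k\to\delta_X$ be such a strong epimorphism, with components $t_i$. If $\eta:c\to d$ is $t_i$-invertible for every $i$, then it is $t$-invertible, say by means of $s$. Each $t_w:k*w\to w$ is a strong epimorphism, since $-*w$ is a left adjoint. If $u,v:w\to c$ satisfy $\eta u=\eta v$, then
\[ u\circ t_w=s\circ(k*\eta u)=s\circ(k*\eta v)=v\circ t_w, \]
so $u=v$. Thus $\eta$ is a monomorphism through which the strong epimorphism $t_d$ factors, and it is invertible. The family $(t_i)$ is therefore detecting, and Theorem~\ref{thm:morita} applies.
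\end{proof}

For $\infty$-categories, we obtain detecting families from the base.

\begin{lem}\label{lem:detect}
Let $\V$ be a stack over a topos and $(q_i:Z_i\to X)$ a cover. Then the maps $t_i:\Delta_!q_{i!}\I\to\delta_X$ induced by the counits form a detecting family.
\end{lem}
\begin{proof}
By \eqref{eq:kernels} and \eqref{eq:proj2}, the transformation induced by $t_i$ is the counit $q_{i!}q_i^*c\to c$. So if $s$ exhibits $\eta$ as $t_i$-invertible, its adjunct is an inverse of $q_i^*\eta$. Now use Lemma~\ref{lem:cover}(i).
\end{proof}

\section{Toposes}
\label{sec:toposes}

Let $\bB$ be a topos. The following terminology comes from type theory~\cite{KECA}.

\begin{defn}
A map $f:Z\to X$ in $\bB$ is \textbf{weakly constant} if the maps $f\pr_1,f\pr_2:Z\times Z\to X$ are homotopic.
\end{defn}

In a 1-topos this says that $f$ factors through the support of $Z$. In an $\infty$-topos it is only the first of the infinitely many coherence conditions needed for such a factorization. In either case, a composite with a weakly constant map, on either side, is weakly constant.

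\begin{thm}\label{thm:topos}
The following are equivalent.
\begin{enumerate}
\item $\Self(\bB)$ is affine.
\item Every $\bB$-indexed cosmos that is a stack is affine.
\item Every object of $\bB$ has a cover by weakly constant maps.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (iii), and let $\V$ be a stack. Cover $X$ by weakly constant maps $f_i:Z_i\to X$, and put $q_i=f_i\pr_1:Z_i\times Z_i\to X$. These maps also cover $X$, since $q_i\Delta\simeq f_i$. Weak constancy gives $f_i\times f_i\simeq\Delta q_i$, so by \eqref{eq:box},
\[ \Delta_!q_{i!}\I\;\simeq\; f_{i!}\I\boxtimes f_{i!}\I. \]
Now (ii) follows from Lemma~\ref{lem:detect} and Theorem~\ref{thm:morita}. Of course (ii) implies (i).

Assume (i). The object $\delta_X$ is $\Delta:X\to X\times X$. A map to it from the external product of $g:Y\to X$ and $h:Z\to X$ is a map $q:Y\times Z\to X$ together with homotopies $q\simeq g\pr_1$ and $q\simeq h\pr_2$. By Lemma~\ref{lem:necessary}, the union of the images of all such $q$ is $X$. Since $X$ has only a small set of subobjects, a small family of them is a cover. Finally, each $q$ is weakly constant, since in terms of generalized elements
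\begin{equation}\label{eq:zigzag}
q(y,z)\simeq g(y)\simeq q(y,z')\simeq h(z')\simeq q(y',z').
\end{equation}
This proves (iii).
\end{proof}

We will call a topos \textbf{affine} if it satisfies these conditions.

\begin{cor}\label{cor:localic}
A 1-topos is affine if and only if it is localic. An $\infty$-topos generated by truncated objects is affine if and only if it is generated by subterminal objects.
\end{cor}
\begin{proof}
Any map out of a subterminal object is weakly constant, which gives both ``if'' statements. The converse for 1-toposes follows by factoring through supports.

Let $\bB$ be an affine $\infty$-topos. We claim that for every $n\ge-1$, each object $X$ is covered by objects $J$ that are $n$-connected over their supports. For $n=-1$ there is nothing to prove. Given the claim for $n$, cover $X$ by weakly constant maps, and cover their domains by such objects $J$. Each composite $J\to X$ is weakly constant, so it extends over the join $J\amalg_{J\times J}J$. This join is $(2n+2)$-connected over the support of $J$, which proves the claim for $n+1$.

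If $X$ is $n$-truncated, a map to it from such a $J$ factors through the support of $J$. So $X$ has a cover by subterminal objects $W_i$. For $n\ge0$, the terms of the \v{C}ech nerve of this cover are coproducts of the $(n-1)$-truncated objects $W_{i_0}\times_X\dots\times_XW_{i_m}$. By induction on $n$, every truncated object lies in the closure of the subterminal objects under colimits.
\end{proof}

The truncation hypothesis cannot be omitted.

\begin{eg}
Let $\mathbf T$ be the $\infty$-topos of pairs $(Y,E)$, where $Y$ is a space and $E$ a spectrum parametrized over $Y$; see~\cite{Hoyois}. The subobjects of $(Y,E)$ are its restrictions to unions of components of $Y$. Thus $(Y,E)$ is covered by maps from the terminal object $(*,0)$, and $\mathbf T$ is affine. Its two subterminal objects generate only the pairs $(Y,0)$.

On the other hand, let $E$ be a nonzero spectrum, and consider the object $X=(*,0)$ of $\mathbf T/(*,E)$. Every map to $X$ from a noninitial object has a section. If this slice were affine, then $1_X$ would be weakly constant, so that $X$ would be subterminal, which it is not. Both $\mathbf T$ and its slice have the category of spaces as their hypercompletion. Thus affineness is not a property of the hypercompletion.
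\end{eg}

For the application to pullbacks, we recall three results of Martini and Wolf~\cite{MW} about an $\infty$-topos $\bB$. First, the presentable categories internal to $\bB$ form a symmetric monoidal category $\PrL(\bB)$ with unit $\Self(\bB)$. In particular, each is a $\Self(\bB)$-category in our sense. Second, the functor $\sC\mapsto\sC^1$ from $\PrL(\bB)$ to $\bB$-modules has a fully faithful symmetric monoidal left adjoint, given by induction, with counit $\theta$. Third, if a geometric morphism $f:\bY\to\bB$ is regarded as the object $X\mapsto\bY/f^*X$ of $\PrL(\bB)$, then the pullback of two such morphisms is their tensor product.

\begin{cor}
An $\infty$-topos $\bB$ is affine if and only if, for all geometric morphisms $\bY\to\bB\leftarrow\bZ$, the canonical functor
\[ \bY\otimes_\bB\bZ\longrightarrow\bY\times_\bB\bZ \]
is an equivalence, where the right side is the pullback of $\infty$-toposes.
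\end{cor}
\begin{proof}
If $\bB$ is affine, induction is a symmetric monoidal equivalence onto $\PrL(\bB)$, so its inverse $\sC\mapsto\sC^1$ preserves tensor products. Conversely, for $\bY=\bZ=\bB/X$ the displayed functor is the $\kappa$ of Proposition~\ref{prop:kunneth}.
\end{proof}

\section{Pointed and additive categories}
\label{sec:pointed}

We continue with a topos $\bB$. In the presence of a zero object, a summand is a retract, and this allows many more bases.

\begin{defn}
A map $f:Z\to X$ is \textbf{nearly constant} if the diagonal of $Z$ factors through a complemented subobject $R\subseteq Z\times Z$ on which $f\pr_1$ and $f\pr_2$ are homotopic.
\end{defn}

Again this property is stable under composition with arbitrary maps on either side. The identity of $X$ is nearly constant just when $X$ is \emph{decidable}, that is, when its diagonal is a complemented monomorphism.

\begin{thm}\label{thm:pointed}
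The following are equivalent.
\begin{enumerate}
\item $\Self_*(\bB)$ is affine.
\item Every $\bB$-indexed cosmos that is a stack and has pointed fibers is affine.
\item Every object of $\bB$ has a cover by nearly constant maps.
\end{enumerate}
If $\bB$ is a 1-topos and $\Lambda$ a nonzero commutative ring, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\sMod_\Lambda(\bB)$ is affine.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (iii), and let $\V$ be as in (ii). Cover $X$ by nearly constant maps $f_i:Z_i\to X$, with associated subobjects $R_i$. Let $q_i:R_i\to X$ be the restriction of $f_i\pr_1$. The $q_i$ cover $X$, since $R_i$ contains the diagonal. The restriction of $f_i\times f_i$ to the summand $R_i$ is $\Delta q_i$. Since $\V$ is a stack, it follows that $\Delta_!q_{i!}\I$ is a summand of
\[ (f_i\times f_i)_!\I\simeq f_{i!}\I\boxtimes f_{i!}\I, \]
and hence a retract of it. So the detecting family of Lemma~\ref{lem:detect} consists of maps factoring through external products, and Theorem~\ref{thm:morita} gives (ii). Clearly (ii) implies (i) and (iv).

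Now let $\V$ be either $\Self_*(\bB)$ or $\sMod_\Lambda(\bB)$, and suppose it is affine. In both cases $\V^X$ is generated by the free objects $g_!\I$ on maps $g:Y\to X$. The object of $\bB/(X\times X)$ underlying $\delta_X$ is
\[ (X\times X)\amalg\coprod_{\lambda\in L}X, \]
where the first summand is the zero section, and $L$ is respectively a singleton or $\Lambda\setminus\{0\}$. A map $g_!\I\boxtimes h_!\I\to\delta_X$ amounts to a map from $Y\times Z$ to this object over $X\times X$. The preimage of the nonzero part is a complemented subobject $N\subseteq Y\times Z$. It carries a map $q:N\to X$ homotopic to the restrictions of both $g\pr_1$ and $h\pr_2$.

Let $j:X_0\to X$ be the union of the images of all these maps $q$. Every map $g_!\I\boxtimes h_!\I\to\delta_X$ factors through the subobject $\Delta_!j_!\I$, which is obtained by replacing each nonzero copy of $X$ by $X_0$. Since $L$ is nonempty, Lemma~\ref{lem:necessary} gives $X_0=X$. So a small family of the maps $q$ covers $X$.

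Finally, let $R\subseteq N\times N$ consist of the pairs $((y,z),(y',z'))$ with $(y,z')\in N$. It is complemented, being a pullback of $N\subseteq Y\times Z$, and it contains the diagonal. The chain \eqref{eq:zigzag} is defined on $R$, so $q$ is nearly constant.
\end{proof}

\begin{eg}
The conditions hold whenever every object is covered by decidable ones; the 1-toposes with this property were studied in~\cite{Johnstone}. They include continuous $G$-sets for any topological group $G$. They also include the small \'etale topos of any scheme, since a separated \'etale morphism has an open and closed diagonal.

The same objects generate the \'etale $\infty$-topos and its hypercompletion. Thus, for any sheaf $\mathcal O$ of commutative ring spectra on either one, presentable $\mathcal O$-linear indexed categories are the same as modules over the single category $\Mod_{\mathcal O}$.
\end{eg}

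\begin{eg}
Let $\bB$ be the 1-topos of presheaves on a small 1-category $\mathbf C$. Some member of any cover of a representable has a section, so (iii) holds just when all representables are decidable. Therefore abelian presheaves on $\mathbf C$ are affine if and only if every morphism of $\mathbf C$ is an epimorphism. For instance, they are affine over directed graphs, but not over simplicial sets.
\end{eg}

We do not claim that (iii) is necessary for stable coefficients. The next section shows that it is not.

\section{Parametrized spectra}
\label{sec:spectra}

Let $X$ be a connected pointed space, and let $\V=\Loc_X(\bA)$, where $\bA$ is either $\Sp$ or the derived category $\Mod_k$ of a field $k$. We write $p\ge0$ for the characteristic of $k$, and agree that a $0$-group is a trivial group.

A local system $X\to\Mod_\bA(\PrL)$ determines a $\V$-category, whose fiber at $Y\to X$ is its category of sections over $Y$. Each $\V^{Y\times-}$ arises in this way. So, as in Remark~\ref{rmk:sheaves}, $\V$ is affine just when every local system of presentable $\bA$-linear categories is recovered from its global sections by $\theta$. This is the question studied in~\cite{PPS}.

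Let $P$ denote the base point, regarded as a space over $X$. Then $\V^P=\bA$, while $\V^{P\times P}=\Fun(\Omega X,\bA)$. The external products are the constant functors on $\Omega X$, and $\delta_P=e_!\I$, where $e:*\to\Omega X$ is the constant loop.

\begin{lem}\label{lem:thick}
If $\V$ is affine, then the constant functors generate $\Fun(\Omega X,\bA)$. If $e_!\I$ lies in the thick subcategory generated by the constant functors, then $\V$ is affine.
\end{lem}
\begin{proof}
The first statement follows from Proposition~\ref{prop:kunneth}. For the second, \eqref{eq:kernels} shows that the constant kernel with value $a$ acts on $c\in\sC^P$ by $c\mapsto\pi^*(a\otimes\pi_!c)$. Since $-*c$ is exact and $\delta_P*c\simeq c$, every object of $\sC^P$ lies in the thick subcategory generated by $\pi^*\sC^1$.

Let $F:\sC\to\sD$ be such that $F^1$ is an equivalence. It induces equivalences on the mapping spectra from $c$ to $\pi^*d$, since these are the mapping spectra from $\pi_!c$ to $d$. Hence $F^P$ is fully faithful. Its image is thick and contains $\pi^*\sD^1$, so it is an equivalence. Every space over $X$ is covered by copies of $P$, and Lemma~\ref{lem:cover}(ii) finishes the proof.
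\end{proof}

Write $\Omega_0X$ for the component of $e$. Both conditions in Lemma~\ref{lem:thick} can be used on $\Omega_0X$ in place of $\Omega X$. Indeed, restriction to $\Omega_0X$ is cocontinuous and essentially surjective, while the extension by zero of a constant functor on $\Omega_0X$ is a retract of a constant functor on $\Omega X$.

Over a field, the two conditions coincide. Generation by constant functors is a form of the unipotence studied in~\cite{MNN}. Our proof combines the telescope argument of Bass~\cite{Bass} with Sweedler's argument that a Hopf algebra containing a nonzero integral is finite-dimensional~\cite{Sweedler}.

\begin{prop}\label{prop:unipotent}
For a connected space $K$ with base point $e$, the following are equivalent.
\begin{enumerate}
\item The constant functors generate $\Fun(K,\Mod_k)$.
\item $H_*(\Omega K;k)$ has finite total dimension, and $\pi_1K$ is a $p$-group.
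\item $e_!k$ lies in the thick subcategory generated by the constant functor $k$.
\end{enumerate}
\end{prop}
\begin{proof}
Identify $\Fun(K,\Mod_k)$ with left modules over $E=C_*(\Omega K;k)$, so that $e_!k$ corresponds to $E$. Then (iii) implies (i), since the shifts of $E$ generate. Under (ii), the module $E$ has a finite Postnikov filtration whose layers are shifts of finite-dimensional representations of the finite $p$-group $\pi_1K$. These are iterated extensions of the trivial representation, which gives (iii).

Assume (i). Let $H=H_*(\Omega K;k)$, a graded cocommutative Hopf algebra, with comultiplication $\psi$, antipode $\chi$, augmentation $\epsilon$ and augmentation ideal $H^+$. If a right $E$-module $M$ satisfies $M\otimes_Ek\simeq0$, then by (i) we have $M\simeq M\otimes_EE\simeq0$. Given homogeneous elements $x_1,x_2,\ldots$ of $H^+$, apply this to the telescope of left multiplications
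\[ M=\colim\big(E\xrightarrow{x_1}\Sigma^{-|x_1|}E\xrightarrow{x_2}\Sigma^{-|x_1|-|x_2|}E\longrightarrow\cdots\big). \]
The transition maps vanish after tensoring with $k$, so $M\simeq0$. Therefore $x_n\cdots x_1=0$ for some $n$.

This has two consequences. First, every homogeneous element of $H^+$ is nilpotent. Applied to $g-1$ for $g\in\pi_1K$, this shows that $g$ has $p$-power order, and is trivial if $p=0$. Second, there is a nonzero homogeneous $y\in H$ with $H^+y=0$. For otherwise, starting from $1$, we could choose the $x_n$ successively so that no product $x_n\cdots x_1$ vanishes.

Write $\psi(y)=\sum_jy_j\otimes z_j$, a finite sum of homogeneous terms with the $z_j$ linearly independent, and let $J$ be the span of the $y_j$. For $x\in H$ with $\psi(x)=\sum x'\otimes x''$, cocommutativity and the antipode axiom give
\[ x\otimes1=\sum(1\otimes\chi x')\,\psi(x'') \]
in the graded algebra $H\otimes H$. Since $x''y=\epsilon(x'')y$, it follows that
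\[ (x\otimes1)\,\psi(y)=(1\otimes\chi x)\,\psi(y)\in J\otimes H. \]
Thus $xy_j\in J$ for all $j$, so that $J$ is a left ideal. As $y=\sum_j\epsilon(y_j)z_j$ is nonzero, some $y_j$ has nonzero augmentation. This $y_j$ has degree zero and is a nonzero scalar plus a nilpotent, hence a unit. So $H=J$ is finite-dimensional, and (ii) holds.
\end{proof}

\begin{thm}\label{thm:field}
$\Loc_X(\Mod_k)$ is affine if and only if $H_*(\Omega^2X;k)$ has finite total dimension and $\pi_2X$ is a $p$-group.

When $p=0$, this says that $\pi_2X=0$ and that $\bigoplus_{i\ge3}\pi_iX\otimes\lQ$ is finite-dimensional and concentrated in odd degrees.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:thick} and Proposition~\ref{prop:unipotent} to $K=\Omega_0X$. For the last statement, recall that the rational homology of a connected double loop space is the free graded-commutative algebra on its rational homotopy groups~\cite{MM}.
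\end{proof}

For the sphere, we need a consequence of affineness that goes beyond generation. Arguments of the following kind appear in~\cite{Gaitsgory,PPS}. We write $W^Y$ for the spectrum of maps from a space $Y$ to a spectrum $W$.

\begin{lem}\label{lem:monadic}
If $\Loc_X(\Sp)$ is affine, then $\lim:\Fun(\Omega X,\Sp)\to\Sp$ is monadic. Consequently, for any spectrum $W$, the spectrum $W^{\Omega^2X}$ is the realization of a simplicial spectrum whose $n$th term is $W^{(\Omega X)^n}$.
\end{lem}
\begin{proof}
Let $Y^\bullet$ be the cosimplicial cobar construction of $*\to X\leftarrow *$, so that $Y^n=X^n$. The functor $\Fun(-,\Sp)$ takes finite products of spaces to tensor products in stable presentable categories. Thus $\Fun(Y^\bullet,\Sp)$, with its restriction functors, is the bar construction computing $\Sp\otimes_{\Fun(X,\Sp)}\Sp$. Its colimit in $\PrL$ is the limit of the cosimplicial category formed by the right adjoints.

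We use~\cite[Theorem~4.7.5.2]{HA}: the projection from the limit of a cosimplicial category to its zeroth term is monadic, provided that the cofaces $d^0$ have left adjoints and, for every $\alpha:[m]\to[n]$, the square formed by $d^0$, $\alpha$ and the shift of $\alpha$ satisfies the Beck--Chevalley condition for these left adjoints. In our case the shifted cosimplicial space $Y^{\bullet+1}$ maps to the constant one at $X$ by its first coordinate, and $d^0:Y^\bullet\to Y^{\bullet+1}$ is the fiber of this map. So the squares in question come from pullback squares of spaces, and the condition is base change for right Kan extensions.

It follows that the right adjoint of $\Sp\to\Sp\otimes_{\Fun(X,\Sp)}\Sp$ is monadic. The composite of this functor with $\kappa$ is the constant-diagram functor. Since $\kappa$ is an equivalence, the first statement follows.

For a monadic adjunction, every object is the realization of its canonical simplicial resolution. Apply this to $e_*W$, whose limit is $W$. The $n$th term of its resolution is constant with value $W^{(\Omega X)^n}$. Evaluating at $e$ gives the second statement, since $e^*e_*W\simeq W^{\Omega^2X}$.
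\end{proof}

We will also use two theorems from homotopy theory. In both, $\ell$ is a prime.
\begin{itemize}
\item \emph{Maximal tori}~\cite[8.13 and~9.1]{DW}. If $B$ is a simply connected $\ell$-complete space and $H_*(\Omega B;\mathbb F_\ell)$ is finite-dimensional, there is a map $i:BT=K(\lZ_\ell^r,2)\to B$ such that the component of $i$ in $\Map(BT,B)$ is equivalent to $BT$.
\item \emph{The Segal conjecture}~\cite{Carlsson}. For a finite $\ell$-group $G$, the spectrum $\lS^{BG}$ is $\ell$-adically equivalent to $\bigoplus\Sigma^\infty_+B(N_G(G')/G')$, the sum being over conjugacy classes of subgroups $G'$. In particular, $(\lS/\ell)^{BG}$ is connective, with finite homotopy groups.
\end{itemize}

\begin{thm}\label{thm:sphere}
$\Loc_X(\Sp)$ is affine if and only if $\bigoplus_{i\ge2}\pi_iX$ is a finite-dimensional rational vector space concentrated in odd degrees.
\end{thm}
\begin{proof}
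Suppose the condition holds. Then $\Omega_0X$ is simply connected. The fiber of the map $e_!\lS\to\lS$ of functors on $\Omega_0X$ has as its value the reduced suspension spectrum of $\Omega^2X$, which is rational and has only finitely many nonzero homotopy groups. This fiber therefore has a finite Postnikov filtration with constant layers, and Lemma~\ref{lem:thick} applies.

Conversely, suppose $\Loc_X(\Sp)$ is affine. The constant functors generate $\Fun(\Omega_0X,\Sp)$, and by extension of scalars they generate $\Fun(\Omega_0X,\Mod_k)$ for every field $k$. By Proposition~\ref{prop:unipotent}, $\pi_2X=0$ and $\Omega^2X$ has finite-dimensional homology over every field. As in Theorem~\ref{thm:field}, the space $\bigoplus_{i\ge3}\pi_iX\otimes\lQ$ is then finite-dimensional and concentrated in odd degrees. It remains to show that the connected simple space $\Omega^2X$ is rational, that is, that it has the mod $\ell$ homology of a point for every prime $\ell$.

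Let $B$ be the $\ell$-completion of the simply connected space $\Omega_0X$. Then $\Omega B$ is the $\ell$-completion of $\Omega^2X$, so we have a maximal torus $i:BT\to B$. Since $B$ is a connected H-space, all components of $\Map(BT,B)$ are equivalent. Thus $B$, which is a retract of the component of the constant maps, is a retract of $BT$. Hence $B\simeq K(\lZ_\ell^s,2)$ for some $s\ge0$. We must show that $s=0$.

Put $W=\lS/\ell$. The functor $Y\mapsto W^Y$ inverts mod $\ell$ homology equivalences of spaces, such as $\Omega_0X\to B$ and $B(\lZ/\ell^\infty)^s\to B$. Therefore
\[ W^{(\Omega_0X)^n}\;\simeq\;\lim_m\, W^{B(\lZ/\ell^m)^{sn}}. \]
By the Segal conjecture, the terms of this tower are connective with finite homotopy groups. There is thus no $\lim^1$ term, and the limit is connective. All components of $(\Omega X)^n$ are equivalent, so $W^{(\Omega X)^n}$ is a product of connective spectra, and is itself connective. By Lemma~\ref{lem:monadic}, so is $W^{\Omega^2X}$. But
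\[ W^{\Omega^2X}\simeq W^{\Omega B}\simeq W^{(S^1)^s} \]
has $\Sigma^{-s}W$ as a summand. Hence $s=0$.
\end{proof}

\begin{cor}
If $\pi_iX$ is finitely generated for every $i\ge2$, then parametrized spectra over $X$ are affine if and only if $X$ is aspherical.\qed
\end{cor}

\begin{egs}
The space $K(\lZ/\ell,2)$ is affine over a field just when that field has characteristic $\ell$. The sphere $S^3$ is affine over a field just when it has characteristic zero, since $\Omega^2S^3$ has infinite-dimensional homology at every prime. The spaces $S^2$ and $K(\lZ,4)$ are affine over no field.

Finally, $K(\lZ,3)$ is affine over every field, since its double loop space is a circle, but it is not affine over the sphere. Thus there is a map of bundles of presentable stable categories over $K(\lZ,3)$ that is an equivalence on global sections but not on fibers. No such map exists between bundles that are linear over a field.
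\end{egs}

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass. Finitistic dimension and a homological generalization of semi-primary rings. \emph{Trans. Amer. Math. Soc.} 95 (1960).

\bibitem{BassK} H.~Bass. \emph{Algebraic K-theory}. Benjamin, 1968.

\bibitem{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler. Integral transforms and Drinfeld centers in derived algebraic geometry. \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{Carlsson} G.~Carlsson. Equivariant stable homotopy and Segal's Burnside ring conjecture. \emph{Ann. of Math.} 120 (1984).

\bibitem{DW} W.~G. Dwyer and C.~W. Wilkerson. Homotopy fixed-point methods for Lie groups and finite loop spaces. \emph{Ann. of Math.} 139 (1994).

\bibitem{Gaitsgory} D.~Gaitsgory. Sheaves of categories and the notion of 1-affineness. In \emph{Stacks and categories in geometry, topology, and algebra}, Contemp. Math. 643, 2015.

\bibitem{Hoyois} M.~Hoyois. Topoi of parametrized objects. \emph{Theory Appl. Categ.} 34 (2019).

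\bibitem{Johnstone} P.~T. Johnstone. Quotients of decidable objects in a topos. \emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983).

\bibitem{JT} A.~Joyal and M.~Tierney. An extension of the Galois theory of Grothendieck. \emph{Mem. Amer. Math. Soc.} 51, no.~309 (1984).

\bibitem{KECA} N.~Kraus, M.~Escard\'o, T.~Coquand and T.~Altenkirch. Notions of anonymous existence in Martin-L\"of type theory. \emph{Log. Methods Comput. Sci.} 13 (2017).

\bibitem{HA} J.~Lurie. \emph{Higher algebra}. September 2017 version.

\bibitem{MW} L.~Martini and S.~Wolf. Presentability and topoi in internal higher category theory. arXiv:2209.05103.

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel. Nilpotence and descent in equivariant stable homotopy theory. \emph{Adv. Math.} 305 (2017).

\bibitem{MS} J.~P. May and J.~Sigurdsson. \emph{Parametrized homotopy theory}. Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

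\bibitem{MM} J.~W. Milnor and J.~C. Moore. On the structure of Hopf algebras. \emph{Ann. of Math.} 81 (1965).

\bibitem{PPS} J.~Pascaleff, E.~Pavia and N.~Sibilla. Higher Koszul duality and $n$-affineness. Preprint, 2025.

\bibitem{Pitts} A.~M. Pitts. On product and change of base for toposes. \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 26 (1985).

\bibitem{Shulman} M.~Shulman. Enriched indexed categories. \emph{Theory Appl. Categ.} 28 (2013).

\bibitem{Sweedler} M.~E. Sweedler. Integrals for Hopf algebras. \emph{Ann. of Math.} 89 (1969).

\end{thebibliography}

\end{document}
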